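\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tX}{\widetilde{\mathbf{X}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\mathrm{d}}

\title[Mean intrinsic volumes of hulls of stable random walks]
{Mean intrinsic volumes of convex hulls of stable random walks: a short proof}
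\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cygan, Sandri\'c and \v{S}ebek on
convergence of the expected intrinsic volumes of the convex hull of a centred
random walk attracted to a stable law in $\R^d$. The volume that the last step
adds to the hull telescopes when it is summed over the cyclic shifts of the
steps. This gives an exact formula, and the limit follows by dominated
convergence. No general position assumption is needed, and the argument also
covers walks with drift, without additional moments.
\end{abstract}

\maketitle

\section{Introduction}

Exact formulas for the mean size of the convex hull of a random walk go back to
the expression for the expected maximum of partial sums which appears in the
paper of Kac \cite{Kac} and is also associated with Hunt and Dyson. From it
Spitzer and Widom \cite{SW} deduced the mean perimeter in the plane.
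Combinatorial methods were then developed by Baxter \cite{Baxter} and, in higher
dimensions, by Barndorff-Nielsen and Baxter \cite{BNB}. Vysotsky and
Zaporozhets \cite{VZ} computed all mean intrinsic volumes for walks in general
position, that is, walks whose step distribution charges no affine hyperplane.
For scaling limits in the plane see \cite{WX}, and for hulls of symmetric stable
processes see \cite{MW}.

This article concerns the following setting. The steps $\bY_1,\bY_2,\dots$ are
independent and identically distributed vectors in $\R^d$ with mean $\mu$, and
\begin{equation}\label{HULL}
\bS(0)=0,\qquad \bS(n)=\bY_1+\dots+\bY_n,\qquad
K_n=\conv\{\bS(0),\dots,\bS(n)\}.
\end{equation}
For some $\alpha\in(1,2]$, some non-deterministic $\alpha$-stable L\'evy process
$\{\bX(t)\}_{t\ge0}$ and some numbers $b_n>0$, we suppose that
\begin{equation}\label{DOM}
\frac{\bS(n)-n\mu}{b_n}\xrightarrow[n\nearrow\infty]{\mathcal{D}}\bX(1).
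\end{equation}
Write $V_m$ for the $m$-th intrinsic volume. The main theorem of Cygan,
Sandri\'c and \v{S}ebek \cite[Theorem 3.3]{CSS} asserts that, for $\mu=0$ and in
general position, $\bbE[V_m(K_n)]/b_n^m$ converges to an explicit multiple of
the mean volume of the parallelotope spanned by $m$ independent copies of
$\bX(1)$. Our aim is to prove this theorem by elementary means; see
Theorem~\ref{MAIN}.

The proof in \cite{CSS} has two parts. The first is the exact formula of
\cite{VZ}, which is taken as known. That formula comes from the probabilities
that given points of the walk span a facet, a lifting to $\R^{d+1}$, and an
average over projections. The second part is an asymptotic analysis of
convolution powers of regularly varying sequences, with an error term estimated
over three ranges of indices.

Bolotin and Zaporozhets \cite[Corollary 5.2]{BZ1} have recently given another
proof of the exact formula, free of general position. They show that a valuation
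has the same sum over the hulls of all rearranged paths as over the zonotopes
spanned by the cycle sums of all permutations. A short derivation of this
identity, by counting chambers of a reflection group, is indicated in
\cite[Remark 2.3]{BZ2}. To reach the exact formula along that route one also
needs the additive extension of valuations, the intrinsic volumes of zonotopes,
and the cycle statistics of a random permutation.

We replace both parts of the proof. For the first we compare the hull of $n$
steps with the hull of $n-1$ steps. Along every line parallel to $\bS(n)$, the
gains in length corresponding to the $n$ cyclic shifts of the steps form a
telescoping sum. This reduces $V_m$ to $V_{m-1}$ of a projection, and induction
gives an exact formula. Facets, zonotopes and cycle decompositions do not occur,
and nothing has to be counted. For the second part we write the formula as an
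integral and apply dominated convergence once. The results that we quote are
textbook facts, and they are listed below.

Several ingredients come from earlier work. Comparing $n$ steps with $n-1$ steps
through cyclic shifts is the idea of Dyson's one-dimensional argument in
\cite{Kac}; what we add is that it can be run along chords in any dimension.
Uniform integrability of the determinants is obtained as in \cite{CSS}. Sums of
this kind were read as Riemann sums, for sampled L\'evy processes, in \cite{MW}
and \cite{BZ1}. We do not claim the removal of general position as new, since it
also follows by combining \cite{BZ1} with \cite{CSS}.

The rest of this section fixes notation. Section~\ref{sec:Exact} contains the
telescoping lemma and the exact formula. In Section~\ref{sec:Means} we prove the
main theorem and then adapt the proof to walks with drift. The results of
\cite{CSS} on weak convergence and on variances are neither used nor revisited.

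\subsection*{Stable random walks}
Under \eqref{DOM} we have $b_n=n^{1/\alpha}\ell(n)$ with $\ell$ slowly varying.
Since $1/\alpha>1/3$, the uniform convergence theorem and Potter's bound
\cite[Theorems 1.5.2 and 1.5.6]{BGT} give
\begin{equation}\label{RV}
\frac{b_{k_n}}{b_n}\to t^{1/\alpha}\quad\text{if }\ \frac{k_n}{n}\to t>0,
\qquad\text{and}\qquad
\sup_{1\le k\le n<\infty}\frac{b_k}{b_n}\Bigl(\frac nk\Bigr)^{1/3}<\infty .
\end{equation}
Fix $p\in(1,\alpha)$, let $\|\cdot\|$ be the Euclidean norm, and put
$\|\xi\|_p=(\bbE[\|\xi\|^p])^{1/p}$. Normalized sums of independent, identically
distributed real variables that converge to a non-degenerate $\alpha$-stable law
have bounded moments of order $p$, see \cite[Lemma 5.2.2]{IL}. Applied in a
basis in which no coordinate of $\bX(1)$ is constant, this gives
$\sup_k\|\bS(k)-k\mu\|_p/b_k<\infty$. By \eqref{RV} there is therefore a
constant $c$ such that
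\begin{equation}\label{MOM}
\frac{\|\bS(k)-k\mu\|_p}{b_n}\le c\,\Bigl(\frac kn\Bigr)^{1/3},
\qquad 0\le k\le n,\quad n\ge1 .
\end{equation}
In particular $\bbE[\bX(1)]=0$, so that $\bX$ is self-similar with exponent
$1/\alpha$.

\subsection*{Geometric notation}
Let $B^d$ be the unit ball of $\R^d$ and $\kappa_d$ its volume, with
$\kappa_0=1$. The intrinsic volumes of a non-empty compact convex set
$A\subset\R^d$ are defined by the Steiner formula
\begin{equation}\label{STEINER}
\Vol_d(A+\rho B^d)=\sum_{m=0}^d\kappa_{d-m}\,\rho^{d-m}\,V_m(A),\qquad\rho\ge0 .
\end{equation}
Here $V_0\equiv1$. Each $V_m$ is non-negative, monotone, continuous in the
Hausdorff metric, invariant under isometries, homogeneous of degree $m$, and
independent of the dimension of the ambient space; see
\cite[Chapters 4 and 5]{Schneider}. The closed convex hull of
$\{f(t):0\le t\le1\}$ is denoted by $\conv f[0,1]$.

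For $s\in\R^d$ let $\pi_s$ be the orthogonal projection onto $s^\bot$. The
parallelotope spanned by $x_1,\dots,x_m\in\R^d$ has $m$-dimensional volume
\[
\Delta(x_1,\dots,x_m)=\sqrt{\det\bigl(\langle x_i,x_j\rangle\bigr)_{i,j=1}^m}.
\]
It is unchanged when $x_1,\dots,x_m$ are replaced by
$x_1,x_2-x_1,\dots,x_m-x_{m-1}$, and it equals height times base:
\begin{equation}\label{BASE}
\Delta(x_1,\dots,x_{m-1},s)=\|s\|\,\Delta(\pi_sx_1,\dots,\pi_sx_{m-1}).
\end{equation}
Consequently $\Delta(x_1,\dots,x_m)\le\|x_1\|\cdots\|x_m\|$, which is Hadamard's
inequality.

\section{Growth of convex hulls}\label{sec:Exact}

We begin with a deterministic lemma, which contains all the geometry of the
proof. When $n=m=d$ it amounts to the familiar dissection of a simplicial prism
into $d$ simplices of equal volume.

\begin{lemma}\label{TELESCOPE}
Let $n\ge1$, $s\in\R^d$, and let $x_0,x_1,\ldots\in\R^d$ satisfy
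$x_{j+n}=x_j+s$ for all $j\ge0$. Put
\[
A_i=\conv\{x_i,\dots,x_{i+n-1}\}\qquad\text{and}\qquad
C_i=\conv\{x_i,\dots,x_{i+n}\}.
\]
Then, for $m\in\{1,\dots,d\}$,
\[
\sum_{i=0}^{n-1}V_m(C_i)=\sum_{i=0}^{n-1}V_m(A_i)+\|s\|\,V_{m-1}(\pi_sA_0).
\]
\end{lemma}

\begin{proof}
If $s=0$, then $C_i=A_i$. Let $s\ne0$ and call its direction \emph{up}. A point
of $C_i$ is a convex combination of $x_i,\dots,x_{i+n}$. Transferring the weight
of $x_{i+n}=x_i+s$ to $x_i$ moves the point straight down into $A_i$.
Transferring the weight of $x_i$ to $x_{i+n}$ moves it straight up into
$A_{i+1}$. Both $A_i$ and $A_{i+1}$ are subsets of $C_i$. Hence the three sets
meet the same vertical lines, and on each such line
\[
\text{bottom of }C_i=\text{bottom of }A_i,\qquad
\text{top of }C_i=\text{top of }A_{i+1}.
\]
This remains true when $\rho B^d$ is added to all three sets, since the same
moves can be made with the summand from the ball kept fixed.

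Let $F=\pi_s(A_0+\rho B^d)$ be the common projection of the enlarged sets, and
let $f_i(z)$ be the height of the top of $A_i+\rho B^d$ over $z\in F$. By
Fubini's theorem,
\[
\Vol_d(C_i+\rho B^d)-\Vol_d(A_i+\rho B^d)
=\int_F\bigl(f_{i+1}(z)-f_i(z)\bigr)\,\dd z .
\]
The sum over $i$ telescopes, and $f_n-f_0=\|s\|$ because $A_n=A_0+s$. Thus
\[
\sum_{i=0}^{n-1}\bigl(\Vol_d(C_i+\rho B^d)-\Vol_d(A_i+\rho B^d)\bigr)
=\|s\|\Vol_{d-1}(F),
\]
where $\Vol_0$ means counting measure. The set $F$ is the sum of $\pi_sA_0$ and
the ball of radius $\rho$ in $s^\bot$. It remains to expand both sides by
\eqref{STEINER} and to compare the coefficients of $\rho^{d-m}$.
\end{proof}

We now take expectations and iterate. Projecting along the endpoint destroys
independence of the steps but preserves exchangeability, so the induction is
carried out for exchangeable steps. The result is a form of
\cite[Corollary 3]{VZ} and \cite[Corollary 5.2]{BZ1}; see Remark~\ref{REM-VZ}.

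\begin{proposition}\label{EXACT}
Let $\bY_1,\dots,\bY_n$ be exchangeable random vectors in $\R^d$, and use the
notation \eqref{HULL}. Then, for $m\in\{1,\dots,d\}$ and with values in
$[0,\infty]$,
\begin{equation}\label{FORMULA}
\bbE[V_m(K_n)]=\sum_{1\le k_1<\dots<k_m\le n}
\frac{\bbE\bigl[\Delta\bigl(\bS(k_1),\dots,\bS(k_m)\bigr)\bigr]}{k_1\cdots k_m}.
\end{equation}
\end{proposition}

\begin{proof}
For $1\le k\le n$, repeat $\bY_1,\dots,\bY_k$ periodically and apply
Lemma~\ref{TELESCOPE} to the partial sums, with period $k$ and $s=\bS(k)$. A
cyclic shift does not change the law of $(\bY_1,\dots,\bY_k)$, so $C_i-x_i$ is
distributed as $K_k$, and $A_i-x_i$ as $K_{k-1}$. Therefore
\begin{equation}\label{STEP}
\bbE[V_m(K_k)]=\bbE[V_m(K_{k-1})]
+\frac1k\,\bbE\bigl[\|\bS(k)\|\,V_{m-1}(\pi_{\bS(k)}K_{k-1})\bigr].
\end{equation}
As $V_m(K_0)=0$ and $V_0\equiv1$, iterating over $k$ proves \eqref{FORMULA} for
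$m=1$.

Let $m\ge2$, and suppose that the case $m-1$ holds for all finite exchangeable
sequences. Since $\bS(k)$ is a symmetric function of $\bY_1,\dots,\bY_k$, these
vectors remain exchangeable conditionally on $\bS(k)=s$. So do
$\pi_s\bY_1,\dots,\pi_s\bY_{k-1}$, and the hull they generate is
$\pi_sK_{k-1}$. By the induction hypothesis for the conditional law and by
\eqref{BASE},
\[
\bbE\bigl[\|\bS(k)\|\,V_{m-1}(\pi_{\bS(k)}K_{k-1})\bigr]
=\sum_{1\le k_1<\dots<k_{m-1}<k}
\frac{\bbE\bigl[\Delta\bigl(\bS(k_1),\dots,\bS(k_{m-1}),\bS(k)\bigr)\bigr]}
{k_1\cdots k_{m-1}} .
\]
Thus the last term of \eqref{STEP} is the part of the sum in \eqref{FORMULA}
with $k_m=k$, and the induction is complete.
\end{proof}

\begin{remark}\label{REM-VZ}
The expectation on the right of \eqref{FORMULA} is symmetric in the gaps
$j_i=k_i-k_{i-1}$, where $k_0=0$. The average of $1/(k_1\cdots k_m)$ over the
$m!$ orders of the gaps is $1/(m!\,j_1\cdots j_m)$, and this turns
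\eqref{FORMULA} into the formula of \cite{VZ}. We shall not need that form.
\end{remark}

\section{Convergence of means}\label{sec:Means}

We return to independent and identically distributed steps. Throughout,
$m\in\{1,\dots,d\}$ and
\[
T_m=\{t\in\R^m:0<t_1<\dots<t_m<1\}.
\]

\subsection{Zero-drift case}
The following is \cite[Theorem 3.3]{CSS} with the general position hypothesis
left out.

\begin{theorem}\label{MAIN}
Suppose that \eqref{DOM} holds with $\alpha\in(1,2]$ and $\mu=0$. If
$\bX^{(1)},\dots,\bX^{(m)}$ are independent copies of $\bX$, then
\begin{equation}\label{LIMIT}
\lim_{n\to\infty}\frac{\bbE[V_m(K_n)]}{b_n^m}
=\frac{\alpha\,\Gamma(1/\alpha)^m}{m\,\Gamma(m/\alpha)}\cdot
\frac{\bbE\bigl[\Delta\bigl(\bX^{(1)}(1),\dots,\bX^{(m)}(1)\bigr)\bigr]}{m!}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\gamma=1/\alpha$. For $t\in T_m$ let $t_0=0$, $k_i=\lceil nt_i\rceil$ and
$\xi_i=(\bS(k_i)-\bS(k_{i-1}))/b_n$. Then
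$\Delta(\xi_1,\dots,\xi_m)=b_n^{-m}\Delta(\bS(k_1),\dots,\bS(k_m))$. This
vanishes if two of the $k_i$ coincide, while each strictly increasing tuple
$(k_1,\dots,k_m)$ arises from a cube of volume $n^{-m}$ in $T_m$. So
\eqref{FORMULA} reads
\begin{equation}\label{INTEGRAL}
\frac{\bbE[V_m(K_n)]}{b_n^m}
=\int_{T_m}\bbE[\Delta(\xi_1,\dots,\xi_m)]\prod_{i=1}^m\frac n{k_i}\;\dd t .
\end{equation}
The vectors $\xi_i$ are independent. By \eqref{DOM} and \eqref{RV}, for fixed
$t$ they converge jointly in distribution to
$(t_i-t_{i-1})^\gamma\,\bX^{(i)}(1)$. Hadamard's inequality, independence and
\eqref{MOM} give
\begin{equation}\label{BOUND}
\|\Delta(\xi_1,\dots,\xi_m)\|_p\le\prod_{i=1}^m\|\xi_i\|_p
\le c^m\prod_{i=1}^m\Bigl(\frac{k_i}n\Bigr)^{1/3}.
\end{equation}
This bound is used twice. Being at most $c^m$, it makes
$\Delta(\xi_1,\dots,\xi_m)$ uniformly integrable, so the integrand in
\eqref{INTEGRAL} converges for every $t$. Since $k_i/n\ge t_i$, it also shows
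that the integrand is at most $c^m(t_1\cdots t_m)^{-2/3}$, an integrable
function. By dominated convergence, \eqref{INTEGRAL} tends to
\[
\bbE\bigl[\Delta\bigl(\bX^{(1)}(1),\dots,\bX^{(m)}(1)\bigr)\bigr]
\int_{T_m}\prod_{i=1}^m(t_i-t_{i-1})^\gamma\,\frac{\dd t}{t_1\cdots t_m}.
\]
Substitute $t_i=u_iu_{i+1}\cdots u_m$ with $u\in(0,1)^m$, so that
$\dd t/(t_1\cdots t_m)=\dd u/(u_1\cdots u_m)$. The integral becomes
\[
\int_0^1u^{m\gamma-1}\dd u\;\prod_{i=1}^{m-1}\int_0^1u^{i\gamma-1}(1-u)^\gamma\,\dd u
=\frac1{m\gamma}\prod_{i=1}^{m-1}
\frac{\Gamma(\gamma)\,\Gamma(i\gamma)}{(i+1)\,\Gamma((i+1)\gamma)}
=\frac{\Gamma(\gamma)^m}{m\gamma\;m!\;\Gamma(m\gamma)},
\]
which is the constant in \eqref{LIMIT}.
\end{proof}

The main theorem is now proved, and the remaining statements are by-products.
Sampling the process as in \cite{MW} identifies the limit. In
\cite[Theorem 3.1 and Corollary 3.6]{CSS} this identification is made for $m=1$
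and for symmetric $\bX$, respectively.

\begin{corollary}\label{COR}
The limit in \eqref{LIMIT} equals $\bbE[V_m(\conv\bX[0,1])]$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{MAIN} to the walk $\{\bX(n)\}_{n\ge0}$ with
$b_n=n^{1/\alpha}$. By self-similarity, $K_n/b_n$ is distributed as
$\conv\{\bX(k/n):0\le k\le n\}$. Along $n=2^r$ these sets increase, and by
right-continuity their union is dense in $\conv\bX[0,1]$. Since $V_m$ is
monotone and continuous, monotone convergence applies.
\end{proof}

\subsection{Non-zero drift case}
Choose orthonormal coordinates in which $\mu=(\|\mu\|,0,\dots,0)$. Following
\cite{WX} and \cite{CSS}, let $D_n=\mathrm{diag}(1/n,1/b_n,\dots,1/b_n)$, and let
$\tX(t)$ be the vector $\bX(t)$ with its first coordinate replaced by
$\|\mu\|t$.

For the matrix with columns $x_1,\dots,x_m\in\R^d$, let $M$ be the sum of the
squares of the $m\times m$ minors that involve the first row, and let $M'$ be
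the corresponding sum over the remaining $m\times m$ minors. Put
$\Delta_\varepsilon(x_1,\dots,x_m)=(M+\varepsilon^2M')^{1/2}$. The Cauchy--Binet
formula gives $\Delta_1=\Delta$, and hence
\begin{equation}\label{SCALING}
\frac{\Delta(x_1,\dots,x_m)}{n\,b_n^{m-1}}=\Delta_{b_n/n}(D_nx_1,\dots,D_nx_m).
\end{equation}

The two sequences in the next theorem are treated in
\cite[Theorems 3.8, 3.9 and 3.13]{CSS}. Apart from the second sequence with
$m=1$, those results require finite variance and a finite moment of order
greater than $m$. For $2\le m\le d-1$ the second limit is obtained there in
general position, and is written as an integral over the rotation group.

\begin{theorem}\label{DRIFT}
Suppose that \eqref{DOM} holds with $\alpha\in(1,2]$ and $\mu\ne0$. Then
\[
I_\varepsilon=\int_{T_m}
\bbE\bigl[\Delta_\varepsilon\bigl(\tX(t_1),\dots,\tX(t_m)\bigr)\bigr]\,
\frac{\dd t}{t_1\cdots t_m}
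\]
is finite for $\varepsilon\in\{0,1\}$, and
\[
\lim_{n\to\infty}\bbE[V_m(D_nK_n)]=I_1=\bbE\bigl[V_m\bigl(\conv\tX[0,1]\bigr)\bigr],
\qquad
\lim_{n\to\infty}\frac{\bbE[V_m(K_n)]}{n\,b_n^{m-1}}=I_0 .
\]
\end{theorem}

\begin{proof}
Keep $k_i=\lceil nt_i\rceil$, but now let $\xi_i=D_n(\bS(k_i)-\bS(k_{i-1}))$.
Proposition~\ref{EXACT} for the steps $D_n\bY_j$ shows that $\bbE[V_m(D_nK_n)]$
equals the integral in \eqref{INTEGRAL}. The same proposition for the steps
$\bY_j$, together with \eqref{SCALING}, shows that
$\bbE[V_m(K_n)]/(nb_n^{m-1})$ equals that integral with $\Delta_{b_n/n}$ in
place of $\Delta$. Here we use that passing from vectors to their successive
differences changes no $m\times m$ minor.

Since $b_n/n\to0$, we may assume $b_n\le n$. Write
$D_n\bS(k)=(k/n)\mu+D_n(\bS(k)-k\mu)$. From \eqref{DOM}, \eqref{RV} and
\eqref{MOM} we see that the independent vectors $\xi_i$ satisfy
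\begin{equation}\label{TWO}
\xi_i\xrightarrow[n\nearrow\infty]{\mathcal{D}}\tX(t_i)-\tX(t_{i-1})
\qquad\text{and}\qquad
\|\xi_i\|_p\le c'\Bigl(\frac{k_i}n\Bigr)^{1/3}
\end{equation}
for a constant $c'$. The function $\Delta_\varepsilon(x_1,\dots,x_m)$ is jointly
continuous in all its variables and is at most $\Delta(x_1,\dots,x_m)$ for
$0\le\varepsilon\le1$. Hence \eqref{BOUND} holds for both integrands, with $c'$
in place of $c$. As in Theorem~\ref{MAIN}, uniform integrability and dominated
convergence give the finite limits $I_1$ and $I_0$.

By self-similarity, \eqref{TWO} also holds for the walk $\{\tX(n)\}_{n\ge0}$
with $b_n=n^{1/\alpha}$. For this walk $D_nK_n$ is distributed as
$\conv\{\tX(k/n):0\le k\le n\}$. Monotone convergence along $n=2^r$, as in
Corollary~\ref{COR}, yields $I_1=\bbE[V_m(\conv\tX[0,1])]$.
\end{proof}

\end{document}
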